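\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bA}{{\bf A}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kmax}{\kappa_{\max}}

\title[The magnetic Laplacian on convex bodies]{The magnetic Neumann Laplacian on convex bodies: the thin wedge gives the sharp upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

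\begin{abstract}
We study the first eigenvalue of the Neumann Laplacian with constant magnetic field $\bB$ on a convex body $\Omega\subset\R^3$. We prove that it never exceeds $\Xi_0|\bB|+C(\diam\Omega)^{-2}$, where $C$ is universal and $\Xi_0\approx0.863$ is the ground energy of an infinitely thin wedge. Nothing is assumed on the boundary or on the field strength, and $\Xi_0$ cannot be lowered for any prescribed volume. This determines, up to an error independent of the field, the supremum of the eigenvalue over convex bodies of given volume. When the shadow of the body along the field is prescribed and regular we also obtain the second term, and flat circular lenses are asymptotically optimal for a given shadow area.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ground energy and shape of the domain}
\paragraph{Motivation}
Let $\bB\neq0$ be a constant magnetic field in $\R^3$, let $b=|\bB|$, and let $\bA$ be a linear potential with $\operatorname{curl}\bA=\bB$. For an open set $\Omega\subset\R^3$ we put
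$$\lambda(\bB;\Omega):=\inf_u\frac{\int_\Omega|(-i\nabla-\bA)u|^2}{\int_\Omega|u|^2}\ ,$$
where $u$ runs over the compactly supported Lipschitz functions on $\R^3$. On a bounded Lipschitz domain this is the first eigenvalue of the magnetic Neumann Laplacian. In the Ginzburg--Landau model with parameter $\varkappa$ and applied field ${\bf H}$, the normal state is linearly unstable when $\lambda(\varkappa{\bf H};\Omega)<\varkappa^2$ (see \cite{FH10}). An upper bound on $\lambda$ therefore guarantees that a sample superconducts up to a given field. Sharp corners can make $\lambda/b$ arbitrarily small. We ask how large the shape can make it.

\paragraph{Regular case}
For a fixed smooth domain, $\lambda(\bB;\Omega)\sim\Theta_0b$ as $b\to+\infty$, where $\Theta_0\approx0.59$ is the de Gennes constant \cite{LP00,HM04}. This value comes from the boundary points at which the field is tangent.

\paragraph{Domains with edges}
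On corner domains the leading coefficient is the lowest ground energy of the tangent cones \cite{BDP}. A wedge with a field tangent to one face has energy at most $\Theta_0$ \cite{Po13}. An edge can also hide all the points of tangency, as the rim of a lens does \cite{PR13}, and the energy may then exceed $\Theta_0$. When the field is normal to the symmetry plane of the wedge and the opening tends to $0$, one is led to the operators
\begin{equation}\label{D:g}
\mathfrak g(\tau):=-\partial_t^2-\tfrac1t\partial_t+(t-\tau)^2\quad\text{on } L^2(\R_+,t\d t)\ ,
\end{equation}
studied in \cite{Ya08,Po13b,Po15}. Let $\zeta(\tau)$ be the first eigenvalue of $\mathfrak g(\tau)$ and
$$\Xi_0:=\inf_{\tau\in\R}\zeta(\tau)\ .$$
Popoff proved that $\Theta_0<\Xi_0\le\sqrt{4-\pi}<1$ \cite{Po13b}. Numerically $\Xi_0\approx0.863$; we shall not use this value.

\paragraph{Bounds valid for every field}
The results above concern one domain at a time. Bounds that are uniform in the shape have mostly been sought in the plane. There $\lambda<b$ for every bounded domain \cite{CLPS23}, and the inequality $\lambda<\Theta_0b$ was recently established for disks \cite{LS26} and convex sectors \cite{KS26}. Fournais and Helffer \cite{FH19} asked whether the disk maximizes $\lambda$ among simply connected domains of given area; see \cite{CLPS24} for weak fields. They also observed \cite[Section 5.3]{FH19} that the ball cannot play this role in dimension three. To our knowledge the size of the three-dimensional supremum has not been determined before.

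\subsection{The operator on a convex body}
A \emph{convex body} is a nonempty bounded open convex set. We take $\bB=(0,0,b)$ and $\bA=(-by,0,0)$ in the coordinates $(x,y,z)$. We write $\lambda(\Omega)$ for the ground energy when $b=1$. By scaling,
\begin{equation}\label{E:scaling}
\lambda(\bB;\Omega)=b\,\lambda(\sqrt b\,\Omega)\ .
\end{equation}
The \emph{shadow} of $\Omega$ is its projection $\omega$ on the plane $z=0$. The \emph{thickness} $h_\Omega(x,y)$ is the length of the vertical chord of $\Omega$ above $(x,y)$. It is positive and concave on $\omega$.

\subsection{Problematic and results}
We consider two questions.
\begin{itemize}
\item What is the largest ground energy of a convex body of given volume?
\item What is the largest ground energy of a convex body with a given shadow, and which shadows are best?
\end{itemize}

\begin{theo}\label{T:main}
There is a constant $C$ such that, for every convex body $\Omega\subset\R^3$ and every constant field $\bB$,
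\begin{equation}\label{E:main}
\lambda(\bB;\Omega)\le\Xi_0|\bB|+\frac{C}{(\diam\Omega)^2}\ .
\end{equation}
Moreover, for every $v>0$ and every $\bB$,
\begin{equation}\label{E:volume}
\Xi_0|\bB|\le\sup\{\lambda(\bB;\Omega):\ \Omega\text{ convex body},\ |\Omega|=v\}\le\Xi_0|\bB|+Cv^{-2/3}\ .
\end{equation}
\end{theo}

The lower bound in \eqref{E:volume} comes from wide flat lenses. In a strong field their energy is about $1.46$ times that of the ball. Boundedness is needed in \eqref{E:main}, since a half-space with a normal field has energy $|\bB|$.

\begin{cor}\label{C:gap}
There is a constant $\Xi_1<1$ such that $\lambda(\bB;\Omega)\le\Xi_1|\bB|$ for every convex body and every field.
\end{cor}

Thus, for every $\varkappa$, the normal state of every convex sample is unstable for $|{\bf H}|<\varkappa/\Xi_1$. This lies a fixed factor above the bulk critical field $\varkappa$.

For the second question, let $\varphi_\tau>0$ be the normalized ground state of $\mathfrak g(\tau)$ and set
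\begin{equation}\label{D:Gamma}
\Gamma:=\frac5{12}\max\Big\{\int_0^\infty\varphi_\tau^2\d t:\ \zeta(\tau)=\Xi_0\Big\}>0\ .
\end{equation}

\begin{theo}\label{T:shadow}
Let $\omega\subset\R^2$ be a convex body.
\begin{enumerate}
\item If $\omega$ is not a polygon, there is $b_0(\omega)$ such that $\lambda(\bB;\Omega)<\Xi_0b$ for all $b\ge b_0(\omega)$ and all convex bodies $\Omega$ with shadow $\omega$.
\item If $\partial\omega$ is of class $\mathcal C^3$, with maximal curvature $\kmax$, then as $b\to+\infty$
$$\sup\{\lambda(\bB;\Omega):\ \Omega\text{ convex body with shadow }\omega\}=\Xi_0b-\Gamma\kmax\sqrt b+o(\sqrt b)\ .$$
Both terms are achieved by sufficiently flat lenses $\{|z|<\beta\dist((x,y),\R^2\setminus\omega)\}$.
\end{enumerate}
\end{theo}

By Blaschke's rolling theorem, $\omega$ contains a disk of radius $1/\kmax$. Hence, for a given area, $\kmax$ is smallest for the disk only. If $\omega$ is $\mathcal C^3$ and not a disk, then for large $b$ a flat circular lens with the same shadow area has higher energy than every convex body with shadow $\omega$. This is a three-dimensional counterpart of the large field comparison made in \cite{FH19}.

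\begin{rem}
We expect that $\lambda(\bB;\Omega)<\Xi_0|\bB|$ for all convex bodies and all fields. We do not prove this in general. The constants $C$ and $\Xi_1$ come from compactness arguments and are not explicit.
\end{rem}

\subsection{Organization of the paper}
In Section \ref{S:model} we reduce the problem to the plane with a concave weight. We show there that, in one dimension, the linear weight is the only maximizer. In Section \ref{S:arc} we construct quasi-modes along an almost straight arc of $\partial\omega$, for an arbitrary concave weight. In Section \ref{S:ub} we select a suitable arc in any convex curve and deduce the upper bounds. Section \ref{S:lens} contains the lower bound for flat lenses.

\section{Model and auxiliary operators}\label{S:model}

\subsection{Weighted operators in the plane}
A \emph{concave weight} on $\R$ or $\R^2$ is a function that is positive and concave on a nonempty open convex set, called its \emph{base}, and zero elsewhere. Let $\Pi:=(-i\partial_x+y,-i\partial_y)$. For concave weights $h$ on $\R^2$ and $H$ on $\R$ we define
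$$\mu(h):=\inf_u\frac{\int h|\Pi u|^2}{\int h|u|^2}\ ,\qquad
\nu(H):=\inf_{\tau,f}\frac{\int H\big(f'^2+(t-\tau)^2f^2\big)}{\int Hf^2}\ ,$$
where $u$ and the real function $f$ are Lipschitz with compact support. The first quotient is the linear part of the thin film model of \cite{CDG}. By gauge invariance, $\mu$ is unchanged by translations and rotations. It is also unchanged when $h$ is multiplied by a positive constant.

The test functions $e^{-i\tau x}f(y)$ show that
\begin{equation}\label{E:planewave}
\mu(h)\le\nu(H)
\end{equation}
in two cases. The first is when the base of $h$ is bounded and $H(y)=\int h\d x$ is a concave weight. The second, after a slow cut-off in $x$, is when $h(x,y)=H(y)$.

\begin{lem}\label{L:thin}
For every convex body, $\lambda(\Omega)\le\mu(h_\Omega)$. If $h$ is a $1$-Lipschitz concave weight with bounded base and $\beta>0$, then
$$\lambda(\{|z|<\beta h\})\ge(1+\beta^2)^{-1}\mu(h)\ .$$
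\end{lem}
\begin{proof}
For the first inequality take $u$ independent of $z$. For the second, let $u\in\mathcal C^1_0(\R^3)$ and $u_r(x,y):=u(x,y,r\beta h(x,y))$ for $|r|<1$. Then $|\Pi u_r|^2\le(1+\beta^2)(|\Pi u|^2+|\partial_zu|^2)$. We multiply by $\beta h$ and integrate in $(x,y,r)$.
\end{proof}

The same proof applies to $h=y_+$, for which $\mu(h)=\Xi_0$. So the wedge $\{|z|<\beta y\}$ has energy between $\Xi_0/(1+\beta^2)$ and $\Xi_0$.

\begin{lem}\label{L:width}
If the base of $h$ is bounded and lies in a strip of width $w$, then $\mu(h)\le1-\frac1{2(1+w^2)}$.
\end{lem}
\begin{proof}
Let the strip be $|y|\le w/2$ and let $u_\tau=e^{-i\tau x}e^{-(y-\tau)^2/2}$. Then $|\Pi u_\tau|^2-|u_\tau|^2=\frac12\partial_y^2|u_\tau|^2$. The average of $|u_\tau|^2$ against $e^{-\tau^2/w^2}\d\tau$ is a multiple of $F=e^{-y^2/(1+w^2)}$. On the strip we have $F''\le-F/(1+w^2)$, and the bound follows.
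\end{proof}

\subsection{The operator on the half-line}
We use the following facts from \cite{Ya08} and \cite[Section 2]{Po13b}. The operator $\mathfrak g(\tau)$ has compact resolvent and $\zeta(\tau)>0$ is simple and analytic in $\tau$. It tends to $+\infty$ at $-\infty$ and to $1$ at $+\infty$. Since $\Xi_0<1$, the set of its minimizers is finite and nonempty. The function $\varphi_\tau$ is smooth on $[0,+\infty)$ and $\varphi_\tau'(0)=0$. As usual for a confining potential, $\varphi_\tau$ and $\varphi'_\tau$ decay faster than any exponential, locally uniformly in $\tau$.

Let $\xi$ be a minimizer of $\zeta$. We extend $\varphi:=\varphi_\xi$ to an even $\mathcal C^1$ function and write
$$s:=t-\xi\ ,\qquad V:=s^2-\Xi_0\ ,\qquad W:=\varphi'^2+V\varphi^2\ ,\qquad m:=\int_0^\infty\varphi^2\d t\ .$$
We also put $\langle F\rangle:=\int_0^\infty F\varphi^2\,t\d t$. The eigenvalue equation is
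\begin{equation}\label{E:ode}
(t\varphi')'=tV\varphi\ ,\qquad t>0\ .
\end{equation}

\begin{lem}\label{L:moments}
We have $\langle s\rangle=0$ and
$$\int_0^\infty t\varphi'^2=\langle s^2\rangle=\frac{\Xi_0}2\ ,\qquad \int_0^\infty t^2W=-\int_0^\infty t\varphi\varphi'=\frac m2\ ,\qquad\langle s^3\rangle=\frac m{12}\ .$$
\end{lem}
\begin{proof}
The identity $\langle s\rangle=0$ expresses $\zeta'(\xi)=0$. Multiplying \eqref{E:ode} by $\varphi$ and by $t\varphi$ gives $\int tW=0$ and $\int t^2W=-\int t\varphi\varphi'=m/2$. Multiplying it by $t\varphi'$ gives $\langle V+ts\rangle=0$, that is $2\langle s^2\rangle=\Xi_0$. Together with $\int tW=0$ this yields $\int t\varphi'^2=\Xi_0/2$. Multiplying it by $t^2\varphi'$ gives $\int t^2\varphi'^2=\langle3tV+2t^2s\rangle$. Therefore
$$\tfrac m2=\langle4tV+2t^2s\rangle=6\langle s^3\rangle+8\xi\langle s^2\rangle-4\xi\Xi_0=6\langle s^3\rangle\ .\qedhere$$
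\end{proof}

From now on $\xi$ realizes the maximum in \eqref{D:Gamma}, so that $\Gamma=\frac m2-\frac m{12}$. We introduce
$$G(a):=\int_a^\infty(t-a)W(t)\d t\ ,\qquad a\in\R\ .$$
This function satisfies $G''=W$, and $G$ and $G'$ tend to $0$ at $+\infty$.

\begin{lem}\label{L:G}
We have $G(0)=G'(0)=0$ and $G>0$ on $(0,+\infty)$. There is $t_*>0$ such that $G'\ge0$ on $[0,t_*]$ and $G'<0$ on $(t_*,+\infty)$.
\end{lem}
\begin{proof}
The number $G(a)$ is the quadratic form of $\mathfrak g(\xi-a)-\Xi_0$ evaluated at $\varphi(a+\cdot)$. Hence $G\ge0$ on $\R$. Since $G(0)=0$, we get $G'(0)=0$; this identity also follows from \cite{Po13b}. If $G(a)=0$ for some $a>0$, then $((t-a)\varphi')'=(t-a)V\varphi$ for $t>a$. With \eqref{E:ode} this forces $\varphi'=0$ there, which is impossible.

By \eqref{E:ode} we have $W=(\varphi\varphi')'+\varphi\varphi'/t$, hence
\begin{equation}\label{E:Gprime}
G'(t)=\varphi\varphi'(t)+\int_0^t\varphi\varphi'(r)\frac{{\rm d}r}r\ .
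\end{equation}
So $\varphi'$ is positive somewhere. The function $t\varphi'$ vanishes at $0$ and at $+\infty$, and its derivative has the sign of $V$. It follows that there is $t_1>0$ with $V(t_1)<0$ such that $\varphi'>0$ on $(0,t_1)$ and $\varphi'<0$ on $(t_1,+\infty)$. In particular $G'>0$ on $(0,t_1]$ and $W(t_1)<0$.

For $t>t_1$ let $Y:=-\varphi'/\varphi>0$ and $Z:=W/\varphi^2=Y^2+V$. We have $Y'=Y^2-V-Y/t$. At a zero of $Z$ we have $Y=\sqrt{-V}$, and therefore
$$Z'=2Y^2\Lambda(t)\ ,\qquad\Lambda:=2\sqrt{-V}-\frac1t-\frac sV\ .$$
On the interval where $V<0$, write $R=\sqrt{-V}<1$. Then
$$\Lambda'=\frac1{t^2}-\frac{2s}R+\frac{R^2+2s^2}{R^4}>0\ ,$$
because $R^2+2s^2\ge2|s|R\ge2|s|R^3$. A bounded component $(a,a')$ of $\{t>t_1:Z>0\}$ would give $\Lambda(a)\ge0\ge\Lambda(a')$, so there is none.

Since $W>0$ on $[\xi+1,+\infty)$, there is $t_2$ with $W\le0$ on $[t_1,t_2]$ and $W>0$ on $(t_2,+\infty)$. Thus $G'$ is non-increasing on $[t_1,t_2]$ and then increases to $0$. This gives $t_*$.
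\end{proof}

\subsection{Concave weights in one dimension}
A positive concave function on $\R_+$ can be written as
$$H(t)=c_0+c_1t+\int_{(0,\infty)}\min(t,a)\d\varrho(a)\ ,\qquad c_0,c_1\ge0\ ,\quad\varrho\ge0\ .$$
Lemma \ref{L:G} then gives
\begin{equation}\label{E:concave}
\int_0^\infty HW\d t=-\int G\d\varrho\le0\ .
\end{equation}

\begin{prop}\label{P:1D}
Let $H$ be a concave weight on $\R$ whose base is not the whole line. Then $\nu(H)<\Xi_0$, unless $H$ is a multiple of $(t-a)_+$ or of $(a-t)_+$ for some $a\in\R$.
\end{prop}
\begin{proof}
Translates and reflections of $\varphi$ are admissible test functions by truncation. Suppose first that the base is $\R_+$ and that $\nu(H)\ge\Xi_0$. By \eqref{E:concave}, $\varrho=0$ and $(\xi,\varphi)$ minimizes the quotient. So $H$ is affine and $(H\varphi')'=HV\varphi$. Comparing with \eqref{E:ode} we get $H'/H=1/t$, that is $H=c_1t$.

Suppose now that the base is $(0,L)$, and let $a:=\max(0,t_*-L/2)$. We use the two test functions $\varphi(a+t)$ and $\varphi(a+L-t)$, with $\tau=\xi-a$ and $\tau=a+L-\xi$ respectively. It is enough to show that
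$$\int_0^L\big(H(t)+H(L-t)\big)W(a+t)\d t<0\ .$$
The factor $H(t)+H(L-t)$ is positive, concave and symmetric. It is therefore a nonzero superposition, with non-negative coefficients, of the constant $1$ and of the functions $\min(t,L-t,c)$ with $0<c\le L/2$. The corresponding integrals are
$$G'(a+L)-G'(a)\qquad\text{and}\qquad\big(G(a)-G(a+c)\big)+\big(G(a+L)-G(a+L-c)\big)\ .$$
Since $a+L/2\ge t_*$, we have $G'(a+L)<0$ and $G(a+L)<G(a+L-c)$. Either $a=0$ or $a+L/2=t_*$, and in both cases $G'(a)\ge0$ and $G(a)\le G(a+c)$. So all these integrals are negative.
\end{proof}

\section{Quasi-modes along an almost straight arc}\label{S:arc}

The next statement is uniform in the weight and requires no regularity of the boundary. A phase quadratic in the normal variable, like the one below, was used without weight in \cite{BFKR,KS26}.

\begin{prop}\label{P:arc}
Let $I$ be a bounded open interval and let $\sigma_n\to+\infty$. Let $h_n$ be concave weights whose bases $\omega_n$ are bounded and meet every line $x=\sigma_nX$, $X\in I$. Put $g_n(x):=\inf\{y:(x,y)\in\omega_n\}$, and assume that $g_n(\sigma_nX)\to g(X)$ locally uniformly on $I$. Then for every real $\chi\in\mathcal C_0^\infty(I)$ with $\int\chi^2=1$,
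\begin{equation}\label{E:arc}
\limsup_{n\to\infty}\sigma_n^2\big(\mu(h_n)-\Xi_0\big)\le\int\chi'^2-\Gamma\int\chi^2\,g''\ ,
\end{equation}
where $g''$ is a non-negative measure.
\end{prop}
\begin{proof}
We may pass to subsequences, and we may assume that $\liminf\mu(h_n)\ge\Xi_0$. We write $\sigma=\sigma_n$ and $H_n(X,y):=h_n(\sigma X,y)$.

\smallskip\noindent{\sc The weight is asymptotically linear.}
Let $L_n(X)$ be the length of the section of $\omega_n$ at $x=\sigma X$. These functions are positive and concave on $I$. So we may assume that $L_n\to L$ locally uniformly, where $L\equiv0$, or $L\equiv+\infty$, or $L$ is positive and finite. We fix $X_0\in I$ and a real nonzero $\psi\in\mathcal C_0^\infty(\R)$, and consider
\begin{equation}\label{E:flat}
u=\psi\Big(\frac{x-\sigma X_0}{\sqrt\sigma}\Big)\,e^{-i\tau x}f(y)\ .
\end{equation}

Suppose that $L\equiv0$. We take $\tau=g(X_0)$ and $f=1$ near $\tau$. On the support of $h_nu$ we have $y-\tau=o(1)$. By the Brunn--Minkowski inequality, the square root of $\int H_n\d y$ is concave on $I$. Hence this integral is constant on the support of $u$, up to a factor $1+o(1)$. It follows that $\mu(h_n)\to0$, which is excluded.

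So $U:=\{X\in I,\ g<y<g+L\}$ is a nonempty open convex set. Each of its compact subsets lies in the base of $H_n$ for large $n$. We normalize $H_n$ to be $1$ at a fixed point of $U$. Concavity and positivity on a fixed disk around this point give
\begin{equation}\label{E:growth}
H_n(X,y)\le C(1+|y|)\quad\text{on }I\times\R\ .
\end{equation}
We may therefore assume that $H_n$ converges locally uniformly in $U$ to a positive concave function $H$, which we extend by $0$. Dominated convergence in the quotient of \eqref{E:flat} gives
$$\Xi_0\le\limsup\mu(h_n)\le\nu\big(H(X_0,\cdot)\big)\qquad\text{for every }X_0\in I\ .$$
By Proposition \ref{P:1D}, $L\equiv+\infty$ and $H(X,y)=c(X)(y-g(X))_+$.

The function $c(X)y=\lim_{R\to\infty}H(X,Ry)/R$ is concave on $I\times\R_+$. For $X$ and $X'$ close to each other this gives
$$c(X)y_1+c(2X'-X)y_2\le c(X')(y_1+y_2)\ .$$
Letting $y_2\to0$ we get $c(X)\le c(X')$. By symmetry $c$ is constant, and we renormalize so that $c=1$.

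For $0<\delta<1$, concavity in $y$ shows that for large $n$ we have $0\le H_n(X,y)\le H_n(X,g(X)+\delta)$ whenever $y\le g(X)+\delta$, locally uniformly in $X$. Consequently
\begin{equation}\label{E:linear}
H_n(X,y)\to(y-g(X))_+\quad\text{uniformly on compact subsets of }I\times\R\ .
\end{equation}

\smallskip\noindent{\sc Smoothing of the boundary.}
Let $I'\Subset I$ be an open interval containing the support of $\chi$. Let $\tilde g$ be the convolution of $g_n$ with a fixed smooth even probability density supported in $[-1,1]$. We put $p:=\tilde g'$ and $k:=\tilde g''$.

The convex functions $g_n(\sigma\,\cdot)$ are locally bounded on $I$, so $g_n'=O(1/\sigma)$ within distance $2$ of $\sigma I'$. Moreover $0\le\tilde g(x)-g_n(x)\le g_n''([x-1,x+1])$. Hence on $\sigma I'$
\begin{equation}\label{E:small}
|p|+k+(\tilde g-g_n)\le\frac C\sigma\ ,\qquad\int_{\sigma I'}\big(k+\tilde g-g_n\big)\d x\le\frac C\sigma\ ,\qquad k\ge0\ .
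\end{equation}
The convex functions $\tilde g(\sigma\,\cdot)$ converge to $g$. Therefore $\sigma p(\sigma X)\to g'(X)$ boundedly and almost everywhere on $I'$, and $\sigma^2k(\sigma X)\d X\to g''$ weakly. By \eqref{E:growth} and \eqref{E:linear}, every continuous rapidly decaying function $F$ satisfies
\begin{equation}\label{E:slices}
\int_\R h_n(x,\tilde g(x)+t)F(t)\d t\to\int_0^\infty tF(t)\d t\quad\text{uniformly for }x\in\sigma I'\ .
\end{equation}

\smallskip\noindent{\sc The quasi-mode.}
We set $t:=y-\tilde g(x)$, $s:=t-\xi$, $\chi_\sigma(x):=\chi(x/\sigma)$ and
$$u:=\chi_\sigma(x)\varphi(t)e^{i\vartheta}\ ,\qquad\vartheta:=\tfrac12p(x)s^2-\int^x(\tilde g+\xi)\ .$$
Then $\partial_y\vartheta=ps$ and $\partial_x\vartheta+y=(1-p^2)s+\frac12ks^2$. This gives
\begin{equation}\label{E:density}
\begin{aligned}
|\Pi u|^2-\Xi_0|u|^2={}&\chi_\sigma^2W+\chi_\sigma'^2\varphi^2-2p\chi_\sigma\chi_\sigma'\varphi\varphi'+p^2\chi_\sigma^2(\varphi'^2-s^2\varphi^2)+k\chi_\sigma^2s^3\varphi^2\\
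&+O\big((p^4+kp^2+k^2)(1+s^4)\big)\chi_\sigma^2\varphi^2\ .
\end{aligned}
\end{equation}
We integrate against $h_n$. By \eqref{E:small} and \eqref{E:slices}, the last term contributes $O(\sigma^{-2})$.

The first term is controlled by its sign. Fix $x\in\sigma I'$ and consider $t\mapsto h_n(x,\tilde g(x)+t)$. By \eqref{E:linear}, for large $n$ this function is larger at $\xi+2$ than at $\xi+1$, so it is non-decreasing on $(0,\xi+1]$. Its running maximum on $\R_+$ is concave, dominates it, and agrees with it on $(0,\xi+1]$. Since $W>0$ on $[\xi+1,+\infty)$, inequality \eqref{E:concave} gives $\int_0^\infty h_nW\d t\le0$. The part $t<0$ of the section has length $\tilde g-g_n$, and $h_n=o(1)$ there by \eqref{E:linear}. By \eqref{E:small}, the first term contributes at most $o(1/\sigma)$.

The four remaining terms are evaluated with \eqref{E:slices} and Lemma \ref{L:moments}. The one containing $p^2$ vanishes in the limit because $\int t\varphi'^2=\langle s^2\rangle$. We obtain
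$$\limsup\ \sigma\int h_n\big(|\Pi u|^2-\Xi_0|u|^2\big)\le\int\chi'^2+m\int\chi\chi'g'+\frac m{12}\int\chi^2g''\ .$$
After an integration by parts the right-hand side equals $\int\chi'^2-\Gamma\int\chi^2g''$. Since $\sigma^{-1}\int h_n|u|^2\to1$, this proves \eqref{E:arc}.
\end{proof}

\section{Universal upper bounds}\label{S:ub}

\subsection{Choice of an arc}
Let $\omega\subset\R^2$ be a convex body and let $\kappa$ be the curvature measure of $\partial\omega$, of total mass $2\pi$. For an open arc $J\subset\partial\omega$ we denote by $|J|$ its length. For $0<r<1$ we denote by $rJ$ the arc of length $r|J|$ with the same midpoint.

\begin{prop}\label{P:select}
There are positive constants $K$, $\epsilon_0$ and $C$ such that, for every concave weight $h$ with bounded base $\omega$ and every arc $J\subset\partial\omega$:
\begin{enumerate}
\item if $|J|\,\kappa(J)\le K$, then $\mu(h)\le\Xi_0+C|J|^{-2}$;
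\item if $\kappa(J)\le\epsilon_0$ and $|J|\,\kappa(\frac18J)\ge K$, then $\mu(h)<\Xi_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We fix $\chi\in\mathcal C_0^\infty((-3,3))$ with $\int\chi^2=1$, equal to a nonzero constant on $[-1,1]$. We choose $K$ so that $\Gamma\chi(0)^2K/16>\int\chi'^2$.

Consider weights $h_n$ and arcs $A_n\subset\partial\omega_n$ of length $8\sigma_n\to+\infty$ such that $\sigma_n\kappa(A_n)$ is bounded. We place the midpoint of $A_n$ at the origin, with $\omega_n\subset\{y>0\}$. Then $A_n$ is a graph with slopes $O(1/\sigma_n)$, over an interval containing $[-3\sigma_n,3\sigma_n]$. The convex functions $g_n(\sigma_n\cdot)$ are bounded on $(-3,3)$, so a subsequence converges locally uniformly to some $g$. The slope varies at least as much as the tangent angle, so $g''([-1,1])\ge\liminf\sigma_n\kappa(\frac14A_n)$. Along this subsequence, Proposition \ref{P:arc} gives
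\begin{equation}\label{E:An}
\limsup\sigma_n^2\big(\mu(h_n)-\Xi_0\big)\le\int\chi'^2-\Gamma\chi(0)^2\liminf\sigma_n\kappa(\tfrac14A_n)\ .
\end{equation}

If (1) fails for every $C$, there is a sequence with $|J_n|\kappa(J_n)\le K$ and $|J_n|^2(\mu(h_n)-\Xi_0)\to+\infty$. Since $\mu(h_n)<1$ by Lemma \ref{L:width}, we have $|J_n|\to+\infty$. This contradicts \eqref{E:An} with $A_n=J_n$.

Let us call an arc $J$ \emph{bent} if $|J|\kappa(\frac18J)\ge K$. If (2) fails for every $\epsilon_0$, there are bent arcs $J_n$ with $\kappa(J_n)\to0$ and $\mu(h_n)\ge\Xi_0$. The infimum of the lengths of the bent subarcs of $J_n$ is at least $K/\kappa(J_n)$, which tends to $+\infty$. We choose a bent subarc $J_n'$ whose length is less than twice this infimum.

No subarc of $J_n'$ of length $|J_n'|/2$ is bent. Hence every arc of length $|J_n'|/16$ centered in $\frac12J_n'$ has curvature less than $2K/|J_n'|$. Nine such arcs cover $A_n:=\frac12J_n'$. With $\sigma_n=|J_n'|/16$ we get
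$$\sigma_n\kappa(A_n)\le\tfrac98K\ ,\qquad\sigma_n\kappa(\tfrac14A_n)=\sigma_n\kappa(\tfrac18J_n')\ge\tfrac1{16}K\ .$$
The right-hand side of \eqref{E:An} is then negative, which contradicts $\mu(h_n)\ge\Xi_0$.
\end{proof}

\begin{cor}\label{C:planar}
There is a constant $C$ such that $\mu(h)\le\Xi_0+C(\diam\omega)^{-2}$ for every concave weight $h$ with bounded base $\omega$.
\end{cor}
\begin{proof}
We cut $\partial\omega$ into $N$ arcs of equal length, where $N\ge\max(2,2\pi/\epsilon_0)$ is fixed. One of them satisfies $\kappa(J)\le\epsilon_0$, and $|J|\ge2\diam\omega/N$. If $J$ is bent we apply Proposition \ref{P:select} (2). Otherwise Proposition \ref{P:select} (1) applies to $\frac18J$.
\end{proof}

\subsection{Bodies elongated along the field}
\begin{lem}\label{L:needle}
There is $\eta>0$ such that $\lambda(\Omega)<\Xi_0$ for every convex body with $\diam\Omega\ge1/\eta$ whose shadow satisfies $\diam\omega\le\eta\diam\Omega$.
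\end{lem}
\begin{proof}
Otherwise there are bodies $\Omega_n$ with $\lambda(\Omega_n)\ge\Xi_0$ whose heights fill intervals $(-Z_n,Z_n)$, with $Z_n\to+\infty$ and $\diam\omega_n=o(Z_n)$. Let $S_n(z)$ be the horizontal section at height $z$. Joining its points to the highest or lowest point of $\overline{\Omega_n}$, we see that
\begin{equation}\label{E:haus}
d_{\rm Hausdorff}\big(S_n(z),S_n(0)\big)\le|z|\diam\omega_n/Z_n=o(1)|z|\ .
\end{equation}
Let $r_n$ be the inradius of $S_n(0)$. We may assume that $r_n\to r\in[0,+\infty]$. Recall that a planar convex set has width at most three times its inradius.

Suppose that $r=0$. After a horizontal motion, $y=o(1)$ on $\Omega_n\cap\{|z|\le\ell\}$ for each fixed $\ell$. By the Brunn--Minkowski inequality, $|S_n(z)|/|S_n(0)|\to1$ uniformly for $|z|\le\ell$. The test function $\psi(z/\ell)$, with $\psi\in\mathcal C_0^\infty((-1,1))$, gives $\limsup\lambda(\Omega_n)\le C/\ell^2$. This is a contradiction for large $\ell$.

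Suppose that $r>0$. We move $\Omega_n$ horizontally so that an incircle of $S_n(0)$ has center $(0,r_n)$ and touches $\partial S_n(0)$ at the origin. Along a subsequence, $S_n(0)$ converges locally to a nonempty open convex set $S$. This set is a half-plane if $r=+\infty$, and it lies in a strip otherwise. By \eqref{E:haus}, $\one_{\Omega_n}\to\one_{S\times\R}$ almost everywhere. Test functions have compact support, so
$$\limsup\lambda(\Omega_n)\le\lambda(S\times\R)\le\mu(\one_S)\ .$$
If $S$ is bounded, a half-plane or a strip, then \eqref{E:planewave} and Proposition \ref{P:1D} give $\mu(\one_S)<\Xi_0$. In the remaining case $S$ contains a half-line and its translates increase to a strip $S'$. Then $\mu(\one_S)\le\mu(\one_{S'})<\Xi_0$. Every case is a contradiction.
\end{proof}

\subsection{Proof of the upper bounds}
\begin{proof}[Proof of \eqref{E:main}]
By \eqref{E:scaling} we may take $b=1$. Let $D=\diam\Omega$. If $D<1/\eta$, Lemmas \ref{L:thin} and \ref{L:width} give $\lambda(\Omega)<1<(\eta D)^{-2}$. If $\diam\omega>\eta D$, Lemma \ref{L:thin} and Corollary \ref{C:planar} give $\lambda(\Omega)\le\Xi_0+C(\eta D)^{-2}$. In the remaining case we use Lemma \ref{L:needle}.
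\end{proof}

The upper bound in \eqref{E:volume} follows, because $|\Omega|\le(\diam\Omega)^3$.

\begin{proof}[Proof of Corollary \ref{C:gap}]
We take $b=1$ and choose $D_0$ with $C/D_0^2=(1-\Xi_0)/2$. If $\diam\Omega\ge D_0$, then \eqref{E:main} gives $\lambda(\Omega)\le(1+\Xi_0)/2$. Otherwise Lemmas \ref{L:thin} and \ref{L:width} give $\lambda(\Omega)\le1-\frac1{2(1+D_0^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shadow} (1)]
The support of $\kappa$ is infinite, and only finitely many points have mass at least $\epsilon_0$. So there is an arc $J\subset\partial\omega$ with $\kappa(J)\le\epsilon_0$ and $\kappa(\frac18J)>0$. Its image in $\partial(\sqrt b\,\omega)$ is bent for large $b$. We conclude with Proposition \ref{P:select} (2), Lemma \ref{L:thin} and \eqref{E:scaling}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:shadow} (2)]
Let $b_n\to+\infty$ and let $\Omega_n$ be any convex bodies with shadow $\omega$. We place a point of maximal curvature at the origin, with $\omega\subset\{y>0\}$. Proposition \ref{P:arc} applies to the thickness of $\sqrt{b_n}\,\Omega_n$, with $\sigma_n=b_n^{1/4}$ and $g(X)=\kmax X^2/2$, on any interval $I$. Since $\int\chi'^2$ can be made arbitrarily small, we get
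$$\limsup\sqrt{b_n}\,\big(\lambda(\sqrt{b_n}\,\Omega_n)-\Xi_0\big)\le-\Gamma\kmax\ .$$
We conclude with \eqref{E:scaling}.
\end{proof}

\section{Particular case: flat lenses}\label{S:lens}

It remains to prove the lower bounds. We adapt the localization method of Helffer and Morame \cite{HM01} to a weight that vanishes on the boundary.

\begin{prop}\label{P:lens}
Let $\omega$ be a planar convex body with $\mathcal C^3$ boundary, and let $h_\epsilon$ be the distance to the complement of $\epsilon^{-1}\omega$. Then $h_\epsilon$ is a $1$-Lipschitz concave weight and, as $\epsilon\to0$,
$$\mu(h_\epsilon)\ge\Xi_0-\Gamma\kmax\epsilon-o(\epsilon)\ .$$
\end{prop}
\begin{proof}
The first statement is classical. We write $t=h_\epsilon$, $Q(u)=\int t|\Pi u|^2$ and $\|u\|^2=\int t|u|^2$.

\smallskip\noindent{\sc Localization near the boundary.}
Let $v$ be supported in $\{t\ge T\}$, with $T\ge1$. We apply the Landau bound $\int|\Pi w|^2\ge\int|w|^2$ to $w=\sqrt t\,v$. This gives $Q(v)\ge(1-\frac1{2T})^2\|v\|^2$. We fix $T$ and $c>0$ with $(1-\frac1{2T})^2-5c^2\ge\Xi_0$, and define
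$$\alpha(t):=\min\big(\tfrac\pi2,\ \epsilon(e^{c(t-T)}-1)_+\big)\ .$$
Then $\alpha'^2\le5c^2\sin^2\alpha+2c^2\epsilon^2$. The IMS formula for the partition $(\cos\alpha,\sin\alpha)$ gives
$$Q(u)-\Xi_0\|u\|^2\ge Q(u\cos\alpha)-\Xi_0\|u\cos\alpha\|^2-2c^2\epsilon^2\|u\|^2\ .$$
The function $u\cos\alpha$ is supported in $\{t\le\delta\}$, with $\delta=O(|\log\epsilon|)$.

\smallskip\noindent{\sc Freezing the curvature.}
Let $x$ now denote arclength on the boundary and $k(x)$ the curvature. We have $0\le k\le\epsilon\kmax$ and $k'=O(\epsilon^2)$. A partition of unity in $x$ at scale $\epsilon^{-2/3}$ costs $O(\epsilon^{4/3})\|u\|^2$. On each piece, after a change of gauge,
$$Q(v)=\int\Big(|\partial_tv|^2+\frac{|(-i\partial_x+t-kt^2/2)v|^2}{(1-kt)^2}\Big)\,t(1-kt)\d t\d x\ ,$$
and $\|v\|^2=\int|v|^2t(1-kt)\d t\d x$. On a piece, $k$ varies by $O(\epsilon^{4/3})$. Replacing it by one of its values changes a bounded Rayleigh quotient by $O(\epsilon^{4/3}\delta^2)=o(\epsilon)$.

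We then perform a Fourier transform in $x$. It remains to show that
\begin{equation}\label{E:1Dlower}
E:=\int_0^\delta\Big(|f'|^2+\frac{(t-\tau-kt^2/2)^2}{(1-kt)^2}|f|^2-\Xi_0|f|^2\Big)t(1-kt)\d t\ge-\Gamma k-o(\epsilon)\ ,
\end{equation}
uniformly for $\tau\in\R$, $0\le k\le\epsilon\kmax$, and $f$ supported in $[0,\delta]$ with $\int|f|^2t\d t=1$.

\smallskip\noindent{\sc The one-dimensional estimate.}
It is enough to consider sequences $\epsilon\to0$ along which $E\le0$. Let $q_\tau$ be the quadratic form of $\mathfrak g(\tau)$. The inequality $E\le0$ implies $q_\tau(f)\le\Xi_0+O(\epsilon\delta^2)$. So, along a subsequence, $\tau$ tends to a minimizer $\xi'$ of $\zeta$. By the spectral gap, after multiplying $f$ by a phase, $f-\varphi_\tau=O(\epsilon^{1/2}\delta)$ in the form norm. Expanding in $k$ we get
$$E=q_\tau(f)-\Xi_0+k\,r_\tau(f)+O(\epsilon^2\delta^4)\ ,$$
where
$$r_\tau(f):=-\int_0^\delta\big(|f'|^2-\Xi_0|f|^2+\tau(t-\tau)|f|^2\big)t^2\d t\ .$$
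The form $r_\tau$ is bounded by $C\delta$ times the square of the form norm. Hence $r_\tau(f)=r_\tau(\varphi_\tau)+O(\epsilon^{1/2}\delta^2)$.

Lemma \ref{L:moments} holds at any minimizer. With its notation taken at $\xi'$,
$$r_\tau(\varphi_\tau)\to-\frac m2+\langle ts^2\rangle-\xi'\langle ts\rangle=-\frac m2+\langle s^3\rangle=-\frac{5m}{12}\ge-\Gamma\ .$$
Since $q_\tau(f)\ge\Xi_0$, this proves \eqref{E:1Dlower}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:shadow}]
Let $\Omega_\beta$ be the lens of the statement. With $\epsilon=b^{-1/2}$ we have $\sqrt b\,\Omega_\beta=\{|z|<\beta h_\epsilon\}$. Lemma \ref{L:thin}, Proposition \ref{P:lens} and \eqref{E:scaling} give
$$\lambda(\bB;\Omega_\beta)\ge(1+\beta^2)^{-1}\big(\Xi_0b-\Gamma\kmax\sqrt b-o(\sqrt b)\big)\ .$$
Any choice $\beta=o(b^{-1/4})$ matches the upper bound proved in Section \ref{S:ub}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
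By \eqref{E:scaling} it is enough to prove the lower bound in \eqref{E:volume} for $b=1$ and every $v>0$. The double cone
$$\Omega_R:=\Big\{|z|<\beta\big(R-\sqrt{x^2+y^2}\big)\Big\}\ ,\qquad\beta=\frac{3v}{2\pi R^3}\ ,$$
is convex and has volume $v$. We apply Lemma \ref{L:thin}, and Proposition \ref{P:lens} to the unit disk with $\epsilon=1/R$. This gives $\liminf_{R\to\infty}\lambda(\Omega_R)\ge\Xi_0$.
\end{proof}

\end{document}
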